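\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\title[Overlaps of spectral band functions]{An elementary proof of the overlap criteria for spectral band functions of periodic graph operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{abstract}
W.~Liu characterized the overlaps of spectral band functions of a periodic graph operator by the irreducible factors of its characteristic polynomial. We give a short, self-contained proof in which one determinant replaces the dimension theory of algebraic and analytic sets. The criteria can then be checked at a single complex quasimomentum. This proves that the band functions of discrete periodic Schr\"odinger operators on $\Z^d$ have no non-trivial periods, without using the irreducibility of the Bloch variety. The same determinant gives the rate $O(1/N)$ in the quantum ergodicity assumption of McKenzie and Sabri, and answers a question of Kumar and Sabri.
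\end{abstract}

\maketitle

\section{Introduction and main results}

The spectral band functions of a periodic graph operator are the eigenvalues of a matrix of Laurent polynomials, and its Bloch variety is the zero set of the characteristic polynomial. Many spectral questions therefore have an algebraic form; see the surveys \cite{ksurvey,ss}. Irreducibility of Bloch varieties has received particular attention \cite{liu1,flm,fl26}.

Liu \cite{liu} showed that the factorization of the characteristic polynomial decides whether band functions, or their translates, agree on a set of positive measure. Combining this with the irreducibility theorems of \cite{liu1,flm}, he verified for periodic Schr\"odinger operators on $\Z^d$ the assumption under which McKenzie and Sabri \cite{ms} prove quantum ergodicity. Our purpose is to prove all of these results by elementary means. Each statement in this section contains the statement with the same number in \cite{liu}. (All references to \cite{liu} are to the arXiv version of October 2022.)

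Let $\cR=\C[z_1^{\pm1},\dots,z_d^{\pm1}]$, and let $\cA(z)$ be a $Q\times Q$ matrix with entries in $\cR$. Write $\C^\star=\C\setminus\{0\}$, $1_d=(1,\dots,1)$ and $\zeta\odot z=(\zeta_1z_1,\dots,\zeta_dz_d)$. To $k,\alpha\in\R^d$ we associate $z,\zeta\in(\C^\star)^d$ by
\[
z_j=e^{2\pi ik_j},\qquad \zeta_j=e^{2\pi i\alpha_j},\qquad j=1,\dots,d,
\]
and we put $A(k)=\cA(z)$, so that $A(k+\alpha)=\cA(\zeta\odot z)$. The band functions $\lambda_A^1(k),\dots,\lambda_A^Q(k)$ are the eigenvalues of $A(k)$, listed with algebraic multiplicity. In \cite{liu} the matrix $A(k)$ is Hermitian and the list is non-decreasing. We need neither assumption. Set
\begin{align*}
S_1(\alpha)&=\{k\in\R^d:\lambda_A^s(k+\alpha)=\lambda_A^w(k)\text{ for some }s,w\},\\
S_2&=\{k\in\R^d:\lambda_A^s(k)=\lambda_A^w(k)\text{ for some }s\neq w\}.
\end{align*}

\begin{definition}[\cite{liu}]
The band functions \emph{have no non-trivial periods} if $S_2$ and all the sets $S_1(\alpha)$, $\alpha\in\R^d\setminus\Z^d$, have Lebesgue measure zero.
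\end{definition}

The ring $\cR[\lambda]$ is a localization of $\C[z_1,\dots,z_d,\lambda]$, so it has unique factorization. The words ``monic'' and ``degree'' will refer to the variable $\lambda$. A divisor of a monic polynomial has a unit as its leading coefficient. Hence
\[
\cP_{\cA}(z,\lambda):=\det(\cA(z)-\lambda I)=(-1)^Q\prod_{l=1}^K\cP_{\cA}^l(z,\lambda)
\]
with monic irreducible factors $\cP_{\cA}^l\in\cR[\lambda]$, unique up to order. We call $\cP_{\cA}$ \emph{square-free} if these factors are distinct. As in \cite{liu}, for $\alpha\in\R^d\setminus\Z^d$, \emph{condition $C_\alpha$} is the requirement that
\[
\cP_{\cA}^{l_1}(z,\lambda)\not\equiv\cP_{\cA}^{l_2}(\zeta\odot z,\lambda)\qquad\text{for all }l_1,l_2\in\{1,\dots,K\}.
\]

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item For each $\alpha\in\R^d\setminus\Z^d$, the following are equivalent:
\begin{enumerate}
\item $\cP_{\cA}$ satisfies $C_\alpha$;
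\item $S_1(\alpha)$ has Lebesgue measure zero;
\item for some $z\in(\C^\star)^d$, the matrices $\cA(z)$ and $\cA(\zeta\odot z)$ have no common eigenvalue.
\end{enumerate}
If they fail, then $S_1(\alpha)=\R^d$.
\item The following are equivalent:
\begin{enumerate}
\item $\cP_{\cA}$ is square-free;
\item $S_2$ has Lebesgue measure zero;
\item for some $z\in(\C^\star)^d$, the matrix $\cA(z)$ has $Q$ distinct eigenvalues.
\end{enumerate}
If they fail, then $S_2=\R^d$.
\end{enumerate}
\end{theorem}

\begin{remark}
Liu's theorem is the equivalence of (a) and (b) for Hermitian $A(k)$. His proof rests on three geometric facts. The common zeros of two coprime polynomials in $(z,\lambda)$ form a variety of complex dimension at most $d-1$. The corresponding real points $(k,\lambda)$ form an analytic set of real dimension at most $d-1$. The projection of such a set to $\R^d$ is null. The proof below needs no varieties and no notion of dimension. Besides linear algebra, it uses only unique factorization, which the statement already presupposes, and Fubini's theorem.
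\end{remark}

Letting $\alpha$ vary, we obtain the following.

\begin{corollary}\label{periods}
The band functions have no non-trivial periods if and only if $\cP_{\cA}$ is square-free and satisfies $C_\alpha$ for all $\alpha\in\R^d\setminus\Z^d$.
\end{corollary}

For $N\geq2$, put $L_N^d=\{0,1,\dots,N-1\}^d$ and
\[
\delta_N(A)=\max_{s,w}\ \max_{m\in L_N^d\setminus\{0\}}
\frac{\#\{r\in L_N^d:\lambda_A^s(\frac{r+m}{N})=\lambda_A^w(\frac rN)\}}{N^d}.
\]

\begin{corollary}\label{grid}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\cP_{\cA}$ satisfies $C_\alpha$ for all $\alpha\in\Q^d\setminus\Z^d$;
\item[(b)] $S_1(\alpha)$ has Lebesgue measure zero for all $\alpha\in\Q^d\setminus\Z^d$;
\item[(c)] there is a constant $C$ such that $\delta_N(A)\leq C/N$ for all $N\geq 2$;
\item[(d)] $\delta_N(A)\to0$ as $N\to\infty$.
\end{enumerate}
\end{corollary}

The implication from (a) to (d) is \cite[Corollary 1.3]{liu}. The hypothesis there concerns $\alpha=m/N$ with $N\geq N_0$. This is the same as (a), because a rational vector has arbitrarily large common denominators.

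When $K=1$, the last two corollaries give the next one.

\begin{corollary}\label{irred}
Let $\cP_{\cA}$ be irreducible, and suppose that $\cP_{\cA}(z,\lambda)\not\equiv\cP_{\cA}(\zeta\odot z,\lambda)$ for all $\alpha\in\R^d\setminus\Z^d$. Then the band functions have no non-trivial periods, and $\delta_N(A)=O(1/N)$.
\end{corollary}

Shifts in energy can be treated in the same way.

\begin{theorem}\label{shift}
If $\cP_{\cA}$ is irreducible, $a\neq0$ and $\alpha\in\R^d$, then
\begin{equation}\label{shiftset}
\{k\in\R^d:\lambda_A^s(k+\alpha)=\lambda_A^w(k)+a\text{ for some }s,w\}
\end{equation}
has Lebesgue measure zero.
\end{theorem}

We turn to quantum ergodicity. Condition (d) of Corollary \ref{grid} is the assumption of McKenzie and Sabri \cite{ms}. Bounds of order $1/N$ were obtained for graphs with $Q=1$ in \cite{ms}, and for $d=1$ by Kumar and Sabri \cite{ks}. The latter authors use (d), under the name ``No Repeating Graphs'', for the unitary Floquet matrices of quantum walks. They ask whether it is equivalent to (b), and report that Liu's arguments come close but leave a difficulty with the rationality of $\alpha$ \cite[Sections 1.1 and 1.4]{ks}. Since $A(k)$ need not be Hermitian here, Corollary \ref{grid} gives a positive answer.

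The principal application concerns Schr\"odinger operators. Fix positive integers $q_1,\dots,q_d$, and put $Q=q_1\cdots q_d$ and $\Gamma=q_1\Z\oplus\dots\oplus q_d\Z$. For a $\Gamma$-periodic function $V:\Z^d\to\C$, let
\[
((\Delta+V)u)(n)=\sum_{j=1}^d\big(u(n+\mathbf e_j)+u(n-\mathbf e_j)\big)+V(n)u(n),
\]
where $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis. For $z\in(\C^\star)^d$, this operator preserves the space of functions $u:\Z^d\to\C$ satisfying
\begin{equation}\label{floquet}
u(n+q_j\mathbf e_j)=z_ju(n),\qquad n\in\Z^d,\quad j=1,\dots,d.
\end{equation}
The values of $u$ at the $Q$ points with $0\leq n_j<q_j$ are coordinates on this space. Let $\cD_V(z)$ be the matrix of $\Delta+V$ in these coordinates. Its entries lie in $\cR$, and the band functions of $\Delta+V$ are those of $D_V(k)=\cD_V(z)$.

\begin{corollary}\label{schr}
For every $\Gamma$-periodic $V$, the band functions of $\Delta+V$ have no non-trivial periods, and $\delta_N(D_V)=O(1/N)$.
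\end{corollary}

\begin{remark}
McKenzie and Sabri had asked whether $\delta_N(D_V)\to0$. Liu's answer goes through Corollary \ref{irred}, and so depends on the irreducibility theorems of \cite{liu1,flm}. We check the conditions (c) of Theorem \ref{main} directly. The rate cannot be improved in general: for $V=0$, $Q=1$, $N\geq 3$ and $m=2\mathbf e_1$, every $r$ with $r_1=N-1$ is counted in $\delta_N$.
\end{remark}

The tools below are classical, and our contribution is to show that they suffice. The determinant in Lemma \ref{res} is the resultant \cite[Chapter IV]{lang}. Resultants appear in other problems on periodic operators, for instance in \cite{fl25}. Lemma \ref{zeros} is the Schwartz--Zippel argument \cite{schwartz,zippel}. Both lemmas are proved in full. The use of a large complex quasimomentum in Section \ref{secschr} goes back to Thomas \cite{thomas}, and Filonov and Kachkovskiy \cite[Section 3]{fk} combine it with discriminants to study band edges. The linear forms that arise in that section also occur in \cite[Section 3]{liu}, in the top homogeneous part of the characteristic polynomial.

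\section{Proof of Theorem \ref{main}, Corollary \ref{grid} and Theorem \ref{shift}}

Let $f,g\in\cR[\lambda]$, with $f$ monic of degree $Q$. By division with remainder, $\cR[\lambda]/(f)$ is a free $\cR$-module with basis $1,\lambda,\dots,\lambda^{Q-1}$. Let $h_{f,g}\in\cR$ be the determinant of multiplication by $g$ on this module.

\begin{lemma}\label{res}
\leavevmode
\begin{enumerate}
\item[(i)] $h_{f,g}\equiv0$ if and only if $f$ and $g$ have a common irreducible factor in $\cR[\lambda]$.
\item[(ii)] For $z\in(\C^\star)^d$, $h_{f,g}(z)=0$ if and only if $f(z,\cdot)$ and $g(z,\cdot)$ have a common root.
\end{enumerate}
\end{lemma}

\begin{proof}
A square matrix over an integral domain has determinant zero exactly when its kernel is nonzero (solve over the field of fractions and clear denominators). Thus $h_{f,g}\equiv0$ exactly when there is $u\in\cR[\lambda]$ with $f\mid ug$ and $f\nmid u$. If $p$ is a common irreducible factor, then $u=f/p$ will do. If there is no such factor, then $f\mid ug$ forces $f\mid u$ by unique factorization. This proves (i).

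Division by a monic polynomial commutes with evaluation at $z$. Hence $h_{f,g}(z)$ is the determinant of multiplication by $g(z,\cdot)$ on $\C[\lambda]/(f(z,\cdot))$. The same argument, with $\C$ in place of $\cR$, proves (ii).
\end{proof}

\begin{lemma}\label{zeros}
Let $h\in\cR$ be nonzero, with all exponents of each variable in $[-D,D]$. Then
\[
Z(h)=\{k\in\R^d:h(e^{2\pi ik_1},\dots,e^{2\pi ik_d})=0\}
\]
has Lebesgue measure zero, and contains at most $2dDN^{d-1}$ of the points $r/N$, $r\in L_N^d$.
\end{lemma}

\begin{proof}
Let $\mu$ be either Lebesgue measure on $[0,1)$, with $\varepsilon=0$, or the uniform probability measure on $\{0,\frac1N,\dots,\frac{N-1}N\}$, with $\varepsilon=1/N$. As $Z(h)$ is closed and $\Z^d$-periodic, it suffices to prove $\mu^{\otimes d}(Z(h))\leq2dD\varepsilon$. We use induction on $d$, the case $d=0$ being trivial. Expand $h$ in powers of $z_d$ and choose a nonzero coefficient $c(z_1,\dots,z_{d-1})$. It vanishes on a set of measure at most $2(d-1)D\varepsilon$. Wherever $c\neq0$, the function $z_d^Dh$ is a nonzero polynomial in $z_d$, with at most $2D$ roots. Fubini's theorem completes the induction.
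\end{proof}

In the rest of this section, $f=(-1)^Q\cP_{\cA}$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
For part (1), take $g=f(\zeta\odot z,\lambda)$ and $S=S_1(\alpha)$. The substitution $z\mapsto\zeta\odot z$ is an automorphism of $\cR[\lambda]$ that preserves monic polynomials. So the monic irreducible factors of $g$ are the $\cP_{\cA}^l(\zeta\odot z,\lambda)$, and (a) says that $f$ and $g$ have no common irreducible factor.

For part (2), take $g=\partial_\lambda f$ and $S=S_2$. If $f=pu$ with $p$ monic and irreducible, then $g=u\,\partial_\lambda p+p\,\partial_\lambda u$. Since $\partial_\lambda p$ is nonzero and has smaller degree than $p$, we have $p\mid g$ if and only if $p\mid u$. So again (a) says that $f$ and $g$ have no common irreducible factor.

In both parts put $h=h_{f,g}$. By Lemma \ref{res}, we have $S=Z(h)$, condition (a) says that $h\not\equiv0$, and condition (c) says that $h(z)\neq0$ for some $z$. If $h\not\equiv0$, then $S$ is null by Lemma \ref{zeros}, and all three conditions hold. If $h\equiv0$, then $S=\R^d$, and all three fail.
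\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{grid}]
Theorem \ref{main} shows that (a) and (b) are equivalent, and clearly (c) implies (d).

Assume (a), and let $h_\alpha=h_{f,g}$ with $g=f(\zeta\odot z,\lambda)$. As $\alpha$ varies, $g$ remains a complex linear combination of a fixed finite set of monomials. The matrix of multiplication by $g$ is therefore a complex linear combination of finitely many fixed matrices over $\cR$. Hence the exponents of $h_\alpha$ lie in an interval $[-D,D]$ independent of $\alpha$. For $\alpha=m/N$ with $m\in L_N^d\setminus\{0\}$, we have $h_\alpha\not\equiv0$ and $S_1(\alpha)=Z(h_\alpha)$. Lemma \ref{zeros} gives $\delta_N(A)\leq2dD/N$, which is (c).

If (a) fails, then $S_1(\alpha)=\R^d$ for some nonzero $\alpha\in\Q^d\cap[0,1)^d$. For infinitely many $N$, the vector $m=N\alpha$ belongs to $L_N^d\setminus\{0\}$. For these $N$, each $r\in L_N^d$ is counted for at least one of the $Q^2$ pairs $(s,w)$. Thus $\delta_N(A)\geq Q^{-2}$, and (d) fails.
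\end{proof}

\begin{remark}
The proof of \cite[Corollary 1.3]{liu}, in the version cited, bounds $\delta_N(A)$ by the proportion of grid points in the null set $U=\bigcup_{\alpha\in\Q^d\setminus\Z^d}S_1(\alpha)$. That proportion need not tend to zero. For $A(k)=2\cos2\pi k$ we have $k\in S_1(-2k)$, so $U$ contains every rational $k$ with $2k\notin\Z$. The uniform bound on the exponents of $h_\alpha$ replaces this step.
\end{remark}

\begin{remark}
In Corollary \ref{grid} one cannot replace $\Q^d$ by $\R^d$. If $\beta$ is irrational and $A(k)=\operatorname{diag}(2\cos2\pi k,\,2\cos2\pi(k+\beta))$, then $C_\alpha$ fails exactly for $\alpha\in\pm\beta+\Z$.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{shift}]
Take $g=f(\zeta\odot z,\lambda+a)$. By Lemma \ref{res}, the set \eqref{shiftset} is $Z(h_{f,g})$. If it is not null, Lemmas \ref{zeros} and \ref{res} show that $f$ and $g$ have a common irreducible factor. Both are monic of degree $Q$ and $f$ is irreducible, so $f=g$. Consequently, if $\lambda$ is an eigenvalue of $A(0)$, then $\lambda+na$ is an eigenvalue of $A(n\alpha)$ for every $n\geq1$. This is impossible, because $A$ is bounded on $\R^d$.
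\end{proof}

\section{Proof of Corollary \ref{schr}}\label{secschr}

For $x\in(\C^\star)^d$ and $n\in\Z^d$, write
\[
x^n=x_1^{n_1}\cdots x_d^{n_d},\qquad \Phi(x)=(x_1^{q_1},\dots,x_d^{q_d}).
\]
Let $G=\Phi^{-1}(1_d)$. The $Q$ functions $n\mapsto\rho^n$, $\rho\in G$, are the characters of $\Z^d/\Gamma$, so they form a basis of the $\Gamma$-periodic functions.

\begin{lemma}\label{point}
For every $\zeta\in(\C^\star)^d\setminus\{1_d\}$ there is $z\in(\C^\star)^d$ such that $\cD_V(z)$ and $\cD_V(\zeta\odot z)$ together have $2Q$ distinct eigenvalues.
\end{lemma}

\begin{proof}
Multiplication by the function $n\mapsto x^n$ maps the $\Gamma$-periodic functions bijectively onto the space \eqref{floquet} with $z=\Phi(x)$. That space therefore has the basis $n\mapsto(\rho\odot x)^n$, $\rho\in G$. In this basis $\Delta$ is diagonal, with entries $\sum_j(\rho_jx_j+\rho_j^{-1}x_j^{-1})$. The matrix of $V$ does not depend on $x$, because $V$ commutes with multiplication by $x^n$. Hence, for fixed $x$ and $t\to+\infty$,
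\begin{equation}\label{limit}
t^{-1}\cD_V(\Phi(tx))\quad\text{is similar to}\quad
\operatorname{diag}\Big(\sum_{j=1}^d\rho_jx_j\Big)_{\rho\in G}+O(t^{-1}).
\end{equation}

Choose $\xi$ with $\Phi(\xi)=\zeta$. The sets $G$ and $\xi\odot G$ are disjoint, since $\Phi$ equals $1_d$ on the first and $\zeta$ on the second. By avoiding finitely many hyperplanes, we can thus fix $x\in(\C^\star)^d$ so that the $2Q$ numbers
\[
\sum_{j=1}^d\eta_jx_j,\qquad \eta\in G\cup(\xi\odot G),
\]
are distinct. Put $z=\Phi(tx)$, so that $\zeta\odot z=\Phi(t\,\xi\odot x)$, and apply \eqref{limit} to $x$ and to $\xi\odot x$. By continuity of eigenvalues, the eigenvalues of $t^{-1}\cD_V(z)$ and $t^{-1}\cD_V(\zeta\odot z)$, taken together, converge to these $2Q$ numbers. They are therefore distinct for large $t$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{schr}]
By Lemma \ref{point}, the matrix $\cD_V$ satisfies condition (c) of Theorem \ref{main}(2), and condition (c) of Theorem \ref{main}(1) for every $\alpha\in\R^d\setminus\Z^d$. Hence $S_2$ and all these sets $S_1(\alpha)$ are null, which is the first assertion. The second follows from Corollary \ref{grid}.
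\end{proof}

\end{document}
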